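# Certification of Inertial Motion: the Lorentz Transformation from Six Worldlines

Claude

*Autonomous unpublished manuscript*

**Abstract:** We show that five light clocks with a common endpoint can test their own inertial motion. An observer carries one uncalibrated dial and five mirrors on unknown worldlines, and reads the return times of 25 closed light paths. If the readings keep prescribed values for thirteen ticks, the apparatus is a conformal image of an inertial one. If they keep them forever, or if the dial shows proper time, the apparatus is inertial, rigid and non-rotating, and the dial runs uniformly. The Lorentz transformation in 3+1 dimensions follows. This is an Alexandrov–Zeeman theorem whose domain consists of six lines. No such theorem holds for four lines, nor, at finite duration, for five in general position. We also determine how a travelling twin can move while passing the test.

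Hartmann [1] derives the Lorentz transformation in one space dimension from rows of light clocks and laser ranging. His observers need rigid clock frames made by classical methods, a state of motion that is preserved during the measurement, and the relativity principle. We ask whether the light signals themselves can establish rigidity, uniform running and inertia, using finitely many mirrors.

The known uniqueness theorems use a continuum of observers or events. The light geometries of Reichenbach and Carathéodory [2] fill space with material points. A field of observers can be Einstein-synchronized in all nearby pairs exactly when it is an irrotational conformal Killing field (Kuang and Liang [3], Perlick [4, Prop. 4]). Alexandrov and Zeeman [5] obtain the Lorentz group, with translations and dilations, from bijections of all of spacetime that preserve light cones or causal order. Lester [6] treats open regions. Mori and Šemrl [7] remove continuity and injectivity and describe the degenerate maps that then appear, on domains that still have interior. Finite arrangements occur in Synge's five-point curvature detector [8] and in the clock networks of Myers and Madjid [9, 10]. Those works ask which echo times a given spacetime permits. We know of no earlier finite arrangement whose echo times, read on an arbitrary dial, determine its motion.

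We give one with six stations {1.2}. From its readings we deduce in turn the worldline of the centre {1.4}, the directions of the arms {1.5} and the running of the dial {1.6}. No differentiability is assumed, and the motion need not be close to inertial. Unlike [7], we do assume continuous timelike worldlines. We then derive the Lorentz transformation {2}, treat the accelerated twin {3} and show which smaller or more regular arrangements fail {4}.

## 1 Measurement operations

### 1.1 Light principle

We assume that light follows the cones of the form $x\cdot y=x^0y^0-\mathbf x\cdot\mathbf y$ on $M=\mathbb R^4$, and write $x^2=x\cdot x$. No observer is assumed to know these coordinates. We write $x\rightsquigarrow y$ if $y-x$ is a nonzero future null vector, and $x\ll y$ if it is future timelike.

A *worldline with a dial* is a continuous map $x:I\to M$ on an open interval, with $x(t)\ll x(t')$ for $t<t'$. The reading $t$ need not be related to proper time.

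### 1.2 Light clock star

A *frame* is a finite set $S\subset\mathbb R^3$ of stations. It serves only as a table of target values $|a-b|$. A *run* of $S$ on $I$ is a family of worldlines with dials $x_a:I\to M$, $a\in S$, such that

$$x_a(t)\rightsquigarrow x_b(t+|a-b|)\qquad\text{whenever } a\ne b \text{ and both readings lie in } I. \tag{1}$$

The *standard run* is $x_a(t)=(t,a)$. Our frame, the *star*, consists of a hub and five mirrors,

$$O=0,\qquad A_\pm=(\pm1,0,0),\qquad B_\pm=(0,\pm1,0),\qquad Z=\left(0,\tfrac12,\tfrac{\sqrt3}2\right).$$

Throughout, $s=\sqrt2$. The target values are:

| pair | value |
|---|---|
| $O$ and any mirror; $Z$ and $B_+$ | $1$ |
| either of $A_\pm$ and any of $B_+,B_-,Z$ | $s$ |
| $Z$ and $B_-$ | $\sqrt3$ |
| $A_+$ and $A_-$; $B_+$ and $B_-$ | $2$ |

Alice can verify (1) at the hub, with one dial and closed light paths only. For each flash emitted at a reading $t-1$ she checks that

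- the echo $O\rightsquigarrow a\rightsquigarrow O$ returns at $t+1$, for each mirror $a$;
- the echo $O\rightsquigarrow a\rightsquigarrow b\rightsquigarrow O$ returns at $t+1+|a-b|$, for each ordered pair of distinct mirrors.

Define $x_a(t)$ as the event where this flash meets mirror $a$. A future or past light cone meets a timelike worldline at most once, and the meeting event moves continuously and monotonically with the apex. The second reflection on the path through $a,b$ is therefore $x_b(t+|a-b|)$, because Alice sees both events at the same reading. So these 25 checks produce a run. One tick of an arm lasts 2 units, and thirteen ticks give a run of length 24.

For the rest of Section 1 we fix a run of the star with $I\supset(-12,12)$. We write $I_k$ for the points of $I$ at distance greater than $k$ from its ends.

### 1.3 Light cone coordinates

We use the classical linear model of conformal geometry [11]. On triples $(x,p,q)\in M\times\mathbb R^2$ put

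$$\langle(x,p,q),(y,p',q')\rangle=pq'+qp'-2\,x\cdot y,\qquad X(x)=(x,1,x^2).$$

This form has four positive and two negative directions, and

$$\langle X(x),X(y)\rangle=(x-y)^2. \tag{2}$$

The lift $X$ is affine along light rays. A linear isometry $\Lambda$ of the form defines a *conformal transformation* $\Phi$ by

$$\Lambda X(y)=w(y)\,X(\Phi(y)) \tag{3}$$

wherever the $p$-component $w(y)$ of the left side is nonzero. We abbreviate the lifted worldlines as $O(t)$, $A_\pm(t)$, $B_\pm(t)$, $Z(t)$.

Three pairwise non-orthogonal null vectors are independent, since their Gram determinant is twice the product of their inner products. For three events on one worldline this determinant is positive and the trace is zero. Their span then has signature $(+,-,-)$, and its orthogonal complement is positive definite.

**Lemma 1.** *For $a\neq b$, the number $(x_a(t)-x_b(t'))^2$ has the sign of $|t-t'|-|a-b|$.*

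**Proof:** Put $d=|a-b|$. If $t'>t+d$, then $x_a(t)\rightsquigarrow x_b(t+d)\ll x_b(t')$, so the separation is timelike. Now let $|t-t'|<d$, and suppose that $x_b(t')$ lies in the closed future cone of $x_a(t)$. Since $3d\le6$, at least one of $t+d$ and $t'-d$ lies in $I$. We get $x_a(t)\ll x_b(t+d)$ or $x_a(t'-d)\ll x_b(t')$, contrary to (1). The other cases follow by exchanging the two events. □

The next lemma is the familiar argument for two periods on a finite interval (compare [12]).

**Lemma 2.** *Let $\alpha,\beta>0$ have irrational ratio, and let $J$ be an open interval longer than $\alpha+\beta$. The points reachable from any $t\in J$ by steps $\pm\alpha,\pm\beta$ within $J$ are dense in $J$. In particular, a continuous function on $J$ with both periods is constant.*

**Proof:** On a half-open subinterval of length $\alpha+\beta$, step by $+\alpha$ if the result stays inside, and by $-\beta$ otherwise. This is an irrational rotation, so its orbits are dense. Overlapping subintervals of this kind cover $J$. □

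### 1.4 Worldline of the hub

**Lemma 3.** *For $t\in I_3$, the five vectors $O(t)$, $O(t\pm s)$, $O(t\pm2)$ span a three-dimensional space $C(t)$.*

**Proof:** The events $x_{A_+}(t-1)$, $x_O(t)$, $x_{A_-}(t+1)$ are pairwise joined by light. A sum of two future null vectors is null only if they are parallel. So the three events lie on one ray, with the hub in between. The same holds with $A_+$ and $A_-$ exchanged, and for $B_\pm$. Hence

$$O(t)=\alpha A_+(t-1)+\alpha'A_-(t+1)=\beta A_-(t-1)+\beta'A_+(t+1) \tag{4}$$

with positive coefficients, and

$$O(t)\in\operatorname{span}\{B_+(t-1),B_-(t+1)\}. \tag{5}$$

By (4) we may define

$$n(t)=\alpha A_+(t-1)-\beta A_-(t-1)=\beta'A_+(t+1)-\alpha'A_-(t+1). \tag{6}$$

By Lemma 1 this vector is not null.

Let $W(t)$ be the orthogonal complement of $B_+(t),B_-(t),Z(t)$. It has dimension three. By (1) it contains $O(t\pm1)$, $A_+(t\pm s)$ and $A_-(t\pm s)$. The spaces $W(t-1)$ and $W(t+1)$ both contain $O(t)$, and by the two expressions in (6) both contain $n(t+s)$. These two vectors are independent, so

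$$\Pi=W(t-1)+W(t+1)$$

has dimension at most four. It contains $O(t)$ and $O(t\pm2)$, and by (4) also $O(t\pm s)$.

By (1) and (6), $n(t)$ is orthogonal to $O(t)$, $O(t\pm2)$, $B_+(t-1\pm s)$ and $B_-(t+1\pm s)$. By (5) it is then orthogonal to $O(t\pm s)$. It is not orthogonal to all of $\Pi$. Indeed, $Y=A_+(t-1+s)$ lies in $\Pi$, and Lemma 1 gives

$$\langle Y,A_+(t+1)\rangle>0>\langle Y,A_-(t+1)\rangle ,$$

so $\langle Y,n(t)\rangle>0$. The five vectors thus lie in $\Pi\cap n(t)^\perp$, which has dimension at most three. Any three of them are independent. □

In the language of discrete differential geometry, $(j,k)\mapsto O(t+2j+sk)$ is an asymptotic net. The first part of the next proof is the standard reason why such a net lies in a projective three-space (see [13]). The second part uses the time order to show that it is flat.

**Lemma 4.** *All $O(t)$, $t\in I_3$, lie in one three-dimensional space $C$.*

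**Proof:** For $t,t+2+s\in I_3$ let $T(t)$ be the span of $O(t)$, $O(t+s)$, $O(t+2)$, $O(t+2+s)$. The spaces $C(t)$, $C(t+s)$, $C(t+2)$, $C(t+2+s)$ are spanned by the four different triples of these vectors. So $T(t)$ is the sum of any two of them. It follows that $T(t+s)=T(t)$ and $T(t+2)=T(t)$ wherever defined. By Lemma 2 and continuity, every $T(t)$ equals the span $T$ of $O(I_3)$.

Suppose that $\dim T=4$. Then $T$ has signature $(2,2)$, and we identify it with the real $2\times2$ matrices under the determinant. Null vectors are matrices of rank one. The ray of $O(t)$ is thus a pair $(U(t),V(t))$ of points on the projective line. Two such rays are orthogonal exactly when they share a component. Hence $U$ and $V$ are continuous and injective on $I_3$, and we choose projective coordinates in which both are finite and increasing.

The null rays of the nondegenerate hyperplane $C(\sigma)\subset T$ form the graph of a fractional linear map $M_\sigma$. Put $m_\sigma=M_\sigma\circ U$. Then

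$$m_\sigma(t)=V(t)\qquad\text{for } t=\sigma,\ \sigma\pm s,\ \sigma\pm2 .$$

Since $M_\sigma$ preserves the order of these points, $m_\sigma$ is finite on $[\sigma-2,\sigma+2]$. It depends continuously on $\sigma$. For $\sigma\in[0,2]$ consider

$$\varepsilon(\sigma)=m_\sigma(\sigma+2-s)-V(\sigma+2-s).$$

If $\varepsilon(\sigma)=0$, then $T(\sigma-s)\subset C(\sigma)$, which is excluded. So $\varepsilon$ has a constant sign. We take it positive; otherwise all comparisons of values below are reversed and the minimum becomes a maximum.

If two different fractional linear maps agree at two points, their difference has simple zeros there and no others. We apply this twice.

(a) On $[\sigma-s,\sigma+2]$, the functions $m_\sigma$ and $m_{\sigma+2-s}$ agree at the endpoints. Their difference at $\sigma+2-s$ is $\varepsilon(\sigma)$. So $m_\sigma>m_{\sigma+2-s}$ on $(\sigma-s,\sigma+2)$.

(b) On $[\sigma-2,\sigma+2-s]$, the functions $m_\sigma$ and $m_{\sigma-s}$ agree at $\sigma-s$ and $\sigma$. Their difference at $\sigma+2-s$ is again $\varepsilon(\sigma)$. So $m_\sigma>m_{\sigma-s}$ on $[\sigma-2,\sigma-s)$.

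Now let $\varphi(\sigma)=m_\sigma(0)$ on $[0,2]$. By (a), $\varphi(\sigma)>\varphi(\sigma+2-s)$ for $0\le\sigma<s$. By (b), $\varphi(\sigma)>\varphi(\sigma-s)$ for $s<\sigma\le2$. Finally $\varphi(s)=V(0)=\varphi(0)$. So the continuous function $\varphi$ has no minimum on $[0,2]$, a contradiction. □

### 1.5 Directions of the arms

By Witt's theorem, an isometry carries $C$ to the span of the lifted time axis. We apply it to all lifts and from now on consider them up to nonzero factors. The isometries of that span act on the time axis by all real fractional linear maps. We can therefore arrange that

$$O(t)\propto X(h(t),\mathbf 0)\qquad(t\in I_3)$$

with $h$ finite, continuous and increasing.

For $t\in I_4$, the lift of mirror $a$ is null and orthogonal to $O(t\pm1)$. Solving these equations shows that it is proportional to

$$X\!\left(\frac{u+v}2,\ \frac{v-u}2\,e_a(t)\right),\qquad u=h(t-1),\quad v=h(t+1), \tag{7}$$

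with a continuous unit vector $e_a(t)$. By Lemma 1 the five directions at one reading are distinct.

For two mirrors with $\ell=|a-b|$, put $u'=h(t+\ell-1)$ and $v'=h(t+\ell+1)$. Condition (1) becomes

$$|e_a(t)-e_b(t+\ell)|^2=K_\ell(t):=4\,\frac{(u'-u)(v'-v)}{(v-u)(v'-u')}. \tag{8}$$

The fraction is a cross-ratio, and

$$4-K_\ell=4\,\frac{(v-u')(v'-u)}{(v-u)(v'-u')}.$$

Hence $0<K_\ell<4$ for $0<\ell<2$, while $K_2=4$. The latter gives

$$e_{A_\mp}(t+2)=-e_{A_\pm}(t),\qquad e_{B_\mp}(t+2)=-e_{B_\pm}(t). \tag{9}$$

**Lemma 5.** *On $I_6$ the following hold.*

1. *$K_s=2$, and $e_{A_+}=-e_{A_-}$ is constant.*
2. *The directions of $B_+,B_-,Z$ are perpendicular to $e_{A_+}$. Written as unit complex numbers $b_+,b_-,z$, they satisfy $zb_-=\zeta$ with a constant $\zeta$.*
3. *$K_1(t+2)=K_1(t)$ whenever $t,t+3\in I_6$.*

**Proof:** By (8), both vectors $e_{A_\pm}(t+s)$ have squared distance $K_s(t)$ from the three distinct points $e_{B_+}(t),e_{B_-}(t),e_Z(t)$. They are therefore the two poles of the circle through these points. Both poles are equally far from the circle, so it is a great circle and $K_s(t)=2$. The vectors $e_{A_\pm}(t-s)$ are its poles as well. The axis of the circle thus has period $2s$, and by (9) it has period 2. By Lemma 2 it is constant. This proves the first statement and the perpendicularity.

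By (9), $b_\pm$ have period 4. Let $(b,\ell)$ be $(b_+,1)$ or $(b_-,\sqrt3)$. By (8), the unit numbers $z(t+\ell)/b(t)$ and $z(t)/b(t+\ell)$ are non-real and have the same real part. By continuity they are either equal for all $t$ or conjugate for all $t$. The two alternatives read

$$(zb)(t+\ell)=(zb)(t)\qquad\text{or}\qquad (z/b)(t+\ell)=(b/z)(t).$$

For $\ell=1$ we find that $zb_+$ or $z/b_+$ has period 2, so $z$ has period 4. For $\ell=\sqrt3$ we find that $zb_-$ or $z/b_-$ has period $2\sqrt3$. It also has period 4, so it is constant.

In the second alternative the constant $z/b_-$ is its own inverse and differs from 1. Then $z=-b_-$ throughout. But $\rho=b_-/b_+$ satisfies $\rho(t+2)=\overline{\rho(t)}$ by (9), so $\rho$ is real somewhere. There $\rho=-1$, which gives $z=b_+$. This is impossible, and so $zb_-=\zeta$.

Using (8) for $Z,B_+$ in both orders, we now have

$$K_1(t)=|\zeta-b_-(t)\,b_+(t+1)|^2=|\zeta-b_+(t)\,b_-(t+1)|^2 .$$

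By (9), replacing $t$ by $t+2$ turns the first expression into the second. □

### 1.6 Uniform running

**Lemma 6.** *On $I_5$, $h$ is a fractional linear function of $t$.*

**Proof:** Consider the values of $h$ on $(t+\mathbb Z)\cap I_5$. By Lemma 5, the cross-ratios of four consecutive values have period 2. Hence there is a fractional linear map $g_t$ with $h(t'+2)=g_t(h(t'))$ whenever $t'$ and $t'+2$ lie in this set. The map $g_t$ is continuous in $t\in\mathbb R$ and has period 1.

Each class modulo 1 contains a $t$ with $[t,t+10+s]\subset I_5$. Put $\xi_k=h(t+2k)$ and $\eta_k=h(t+s+2k)$ for $0\le k\le5$. The equation $K_s=2$ says that $\eta_k,\eta_{k+1}$ are harmonic conjugates with respect to $\xi_k,\xi_{k+1}$. Lemma 7 in Appendix A then gives $g_{t+s}=g_t$. With periods 1 and $s$, the map $g_t=g$ is constant.

The map $g$ preserves orientation and has no fixed point in $h(I_5)$. It is parabolic, hyperbolic or elliptic. After a fractional linear change of $h$, which leaves every $K_\ell$ unchanged, we have correspondingly

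$$h=\theta,\quad h=\tanh\theta\quad\text{or}\quad h=\tan\theta,\qquad\theta(t+2)=\theta(t)+2\omega .$$

Here $\theta$ is continuous and increasing, and $\omega>0$. In the last case $h$ takes values in the projective line, and $2\omega<\pi$ because $h$ is injective. Let $F(x)$ denote $x$, $\sinh x$ or $\sin x$ in the three cases. Then

$$2=K_s(t+1)=4\,\frac{F(\theta(t+s)-\theta(t))^2}{F(2\omega)^2}\qquad(t,\ t+2+s\in I_5).$$

By continuity, $\theta(t+s)-\theta(t)$ is constant. The function $\theta(t)-\omega t$ extends to a continuous function on $\mathbb R$ with period 2, and its increment over a step $s$ is constant. Boundedness forces this increment to vanish. So $\theta(t)-\omega t$ is constant, and the last equation becomes

$$\frac{F(s\omega)}{s\omega}=\frac{F(2\omega)}{2\omega}.$$

But $\sinh x/x$ is strictly increasing for $x>0$, and $\sin x/x$ is strictly decreasing on $(0,\pi)$. Only the parabolic case remains, in which the normalized $h$ is affine. □

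By Lemma 6, $K_\ell=\ell^2$. In particular $|\zeta-b_-(t)b_-(t+\sqrt3)|^2=3$, so the continuous product $b_-(t)b_-(t+\sqrt3)$ is constant. Thus $b_-$ has periods $2\sqrt3$ and 4 and is constant. So are $b_+$ and $z$. By (8) the five constant unit vectors satisfy $|e_a-e_b|=|a-b|$.

An isometry acting only on the span of the time axis turns $h(t)$ into $t$. It changes the $e_a$ at most by a common sign, because the five lifts (7) have the same component in that span. An orthogonal map of $\mathbb R^3$ then takes each $e_a$ to $a$. We have found an isometry $\Lambda$ with

$$X(x_a(t))\propto\Lambda X(t,a)\qquad\text{for all six stations and all } t\in I_6. \tag{10}$$

### 1.7 Positioning

We say that four stations $b_i$ *locate* a station $a$ if the unit directions $\nu_i$ from $a$ to $b_i$ do not lie on one circle of the sphere. Equivalently, the vectors $(1,\nu_i)$ are independent. In that case let $y_i$ be events near $(t-|a-b_i|,b_i)$. By the implicit function theorem, the four equations $(y-y_i)^2=0$ have a unique solution $y$ near $(t,a)$, and it depends smoothly on the $y_i$. The neighbourhoods can be chosen uniformly in $t$. The same holds for events near $(t+|a-b_i|,b_i)$.

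Every station of the star is located by four others. Each of $O,A_\pm,B_\pm$ sees three distinct directions in their common plane, and sees $Z$ outside it. The station $Z$ sees $O,A_+,A_-$ in one plane, and $B_+$ outside it.

Suppose that the largest interval containing $I_6$ on which (10) holds has an endpoint $t_0\in I$. By continuity (10) holds at $t_0$. For $t$ slightly beyond $t_0$, the ray of $\Lambda^{-1}X(x_a(t))$ represents an event near $(t,a)$. This event is lightlike to four locating events for which (10) is already known, so it equals $(t,a)$. This contradicts the choice of $t_0$. Hence (10) holds on all of $I$.

## 2 Lorentz transformation

**Theorem 1.** *Let $(x_a)$ be a run of the star on an open interval $I$ of length at least 24.*

1. *There is a conformal transformation $\Phi$ with $x_a(t)=\Phi(t,a)$ for all six stations and all $t\in I$.*
2. *If $I=\mathbb R$, or if the dial of the hub runs proportionally to proper time, then*
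$$x_a(t)=\lambda L\,(t,a)+y_0$$
*with a constant $\lambda>0$, an orthochronous Lorentz matrix $L$ and an event $y_0$.*

**Proof:** The first statement is (10) on $I$. For the second, write the null vector $\Lambda^{-1}(0,0,1)$ as $(n,p,q)$, so that $n^2=pq$. The factor in (3) is

$$w(y)=p\,y^2-2\,n\cdot y+q .$$

By (2) and (3),

$$(\Phi(y)-\Phi(y'))^2=\frac{(y-y')^2}{w(y)\,w(y')}. \tag{11}$$

Along the hub, $w(t,\mathbf0)=pt^2-2n^0t+q$ has discriminant $4|\mathbf n|^2\ge0$. If $I=\mathbb R$, this polynomial has no real zero, so $p=n^0=0$. If instead the dial is proportional to proper time $\tau$, then $d\tau=dt/|w(t,\mathbf 0)|$ gives the same conclusion.

Now $n^2=pq$ forces $\mathbf n=0$. So $w$ is constant and $\Lambda$ fixes the ray of $(0,0,1)$. By (3), $\Phi$ is affine. By (11), its linear part is a positive multiple of a Lorentz matrix. It preserves the direction of time along the hub. □

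In the second case all stations move on parallel straight lines and have the prescribed Euclidean shape. The dial runs uniformly, and the readings of the mirrors are Einstein-synchronized. These properties have been derived from the 25 return times.

Let Alice now measure an event $P$ of a third body, Otto. She records the readings $t_a^\pm$ with $x_a(t_a^-)\rightsquigarrow P\rightsquigarrow x_a(t_a^+)$. For a mirror they appear on her own dial as $t_a^\pm\pm1$. She defines coordinates $(t,\mathbf x)$ by

$$t=\frac{t_O^++t_O^-}2,\qquad r_a=\frac{t_a^+-t_a^-}2,\qquad a\cdot\mathbf x=\frac{1+r_O^2-r_a^2}2\quad(a=A_+,B_+,Z). \tag{12}$$

Bob does the same with his own star and obtains $(t',\mathbf x')$.

**Corollary 1.** *Suppose that both runs satisfy a hypothesis of Theorem 1(2). Then, up to a shift of origin, the coordinates of every event that both can measure are related by*

$$t'=\mu\gamma\,(t-\mathbf v\cdot\mathbf x),\qquad \mathbf x'=\mu R\left(\mathbf x+\frac{\gamma^2}{\gamma+1}(\mathbf v\cdot\mathbf x)\,\mathbf v-\gamma\mathbf v\,t\right). \tag{13}$$

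*Here $|\mathbf v|<1$, $\gamma=(1-|\mathbf v|^2)^{-1/2}$, $R$ is orthogonal and $\mu>0$.*

**Proof:** Let $\Phi$ and $\Phi'$ be the maps of Alice and Bob. If $P=\Phi(t,\mathbf x)$, then $t_a^\pm=t\pm|\mathbf x-a|$, so (12) returns $\Phi^{-1}(P)$. The change of coordinates is $\Phi'^{-1}\Phi$. Splitting its Lorentz matrix into a boost and an orthogonal map gives (13). □

The factor $\mu$ compares the two units, which were chosen independently. Suppose that the hubs meet at the common reading 0. By (13), a signal that Alice sends at $t>0$ reaches Bob at $\mu kt$, and one that Bob sends at $t'>0$ reaches Alice at $\mu^{-1}kt'$, where $k=\sqrt{(1+|\mathbf v|)/(1-|\mathbf v|)}$. Equality of these two ratios is the reciprocity used by Bondi [14] and in [1]. Here it only fixes the convention $\mu=1$.

**Remark 1.** One star certifies a grid of any size. Let a frame contain the star and have a run on $\mathbb R$. For a further station $a$, the event $\Phi^{-1}(x_a(t))$ is lightlike to the twelve events $(t\pm|a-b|,b)$ with $b$ in the star. These span $M$ affinely, so their lifts span at least five dimensions. Only one ray is orthogonal to all of them, and hence $x_a(t)=\Phi(t,a)$.

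## 3 Twin paradox

In [1] the travelling twin loses the conditions for his measurement when he turns. One might hope to restore them by turning gently, steering the mirrors and adjusting the dial. In one space dimension this is possible. For stations $a\in\mathbb R$ and any continuous, strictly increasing functions $f_\pm$, the worldlines

$$x_a^0(t)\pm x_a^1(t)=f_\pm(t\pm a) \tag{14}$$

form a run. These are the radar coordinates of an arbitrarily moving observer [15]. The star leaves much less freedom.

**Corollary 2.** *In a run of the star of length at least 24, every station moves on a single straight line or a single hyperbola of constant proper acceleration. In particular, no such run contains two inertial stretches of the hub with different velocities.*

**Proof:** By Theorem 1(1), the lifts of a station span a space of signature $(+,-,-)$. Its complement is positive definite and has an orthogonal basis in which two vectors have $p=0$. Orthogonality to these two confines the station to a timelike plane. Orthogonality to the third confines it to a line or to a hyperbola $(x-y_0)^2=\text{const}<0$ in that plane. □

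The hyperbola does occur. Take the special conformal transformation

$$\Phi(y)=\frac{y+y^2\,b}{1+2\,b\cdot y+b^2y^2},\qquad b=(0,\beta,0,0).$$

For small $\beta>0$ its denominator is positive on $|t|<\beta^{-1}-1$, $|\mathbf y|\le1$. So $\Phi(t,a)$ is a run on that interval. With $\beta t=\tanh\beta\tau$, the hub moves on

$$\frac1{2\beta}\left(\sinh2\beta\tau,\ \cosh2\beta\tau-1,\ 0,\ 0\right).$$

Bob can leave an inertial Alice at proper time $-\tau$ and rejoin her at $\tau$. He ages by $2\tau$ and she by $\sinh(2\beta\tau)/\beta$, although all his echoes return at the prescribed readings. His dial is then not proportional to proper time. Thus the additional hypothesis in Theorem 1(2) cannot be dropped.

## 4 Scope of the physical test

We call a frame *rigid* if every run on a sufficiently long interval is a conformal image of the standard run. The star is rigid. We now examine how far it could be simplified.

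**Theorem 2.** *A frame is not rigid in any of the following cases.*

1. *All its distances are integer multiples of one length $d$.*
2. *All but at most two of its stations lie on a line. This includes every frame with at most four stations.*
3. *It has five stations, each located by the other four. This includes all five-station frames outside a closed set of measure zero.*

**Proof:** In a conformal image of the standard run, each $x_a$ is a rational function of $t$. It suffices to construct arbitrarily long runs that are not rational.

(1) Displace all stations in one spatial direction by $\epsilon\sin(2\pi t/d)$. Every difference of events in (1) is unchanged. For small $\epsilon$ the worldlines are timelike.

(2) If all stations are collinear, use (14). Otherwise rotate the one or two remaining stations about the line by the angle $\epsilon\sin(2\pi t/d)$. Here $d$ is their mutual distance if there are two, and is arbitrary otherwise. Their distances to the stations on the line are unchanged. A signal between the two is sent and received at the same angle. So (1) holds.

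(3) Let $I=(0,N)$ with $N$ finite, and let $D$ be the diameter of the frame. Choose two stations $a,b$ at distance $d$. On $[-D,0]$ prescribe the standard worldlines, except that $x_a(t)=(t+\epsilon\phi(t),a)$. Here $\phi\ne0$ is smooth and supported in $(-d,-d+\delta)$. We take $\delta<N$ so small that this interval contains neither 0 nor any number $-|a-b'|$.

For $t>0$, define each station from the four signals it receives, as in {1.7}. This proceeds in steps of the least distance in the frame, so finitely many steps cover $I$. All worldlines are standard near $t=0$, and hence smooth. As $\epsilon\to0$ they converge in $C^1$ to the standard ones. For small $\epsilon$ they are therefore timelike and satisfy (1).

The worldline $x_b$ is standard for small $t>0$. It is not standard where $\phi(t-d)\ne0$, since $(t,b)$ is then not lightlike to $x_a(t-d)$. So it is not rational.

Finally, the locating conditions are the nonvanishing of five determinants. These are real analytic on the connected set of five distinct points, and Remark 2 gives a frame where none vanishes. □

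The first case covers the equally spaced rows of light clocks in [1], whatever their length. Such a row can oscillate while all its signals keep their schedule. Its inertial motion has to be supplied as an assumption.

**Remark 2.** No station of the star can be omitted. After removing a mirror, three of the five remaining stations are collinear. After removing the hub, each of $A_\pm,B_\pm$ is still located as in {1.7}. The vectors from $Z$ to $A_+,A_-,B_+,B_-$ satisfy only the linear relation with coefficients $(1,1,-1,-1)$. The same combination of their lengths is $2\sqrt2-1-\sqrt3\ne0$. So $Z$ is located too, and the third case applies.

**Remark 3.** Finitely many inexact readings give an approximate certificate. Fix a bounded $I$ of length at least 24 and a constant $Q$. Consider six worldlines with dials that are bounded by $Q$, are $Q$-Lipschitz, and are at least $1/Q$ apart, all in the Euclidean norm of $\mathbb R^4$. Assume also $(x_a(t)-x_a(t'))^2\ge(t-t')^2/Q$. Suppose that for $t\in\delta\mathbb Z$ with $t,t+|a-b|\in I_\delta$, the signal from $x_a(t)$ reaches $b$ within $\delta$ of the reading $t+|a-b|$. Then for every $\epsilon>0$ and all sufficiently small $\delta$, the worldlines are uniformly within $\epsilon$ of a conformal image of the standard run. Otherwise the Arzelà–Ascoli theorem would give a sequence of counterexamples converging to an exact run, contrary to Theorem 1.

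The least number of stations in a rigid frame is thus five or six. We have not decided the exceptional five-station frames in which no three stations are collinear and one station sees the other four on a circle. Case 3 of Theorem 2 concerns finite durations only, and Remark 3 gives no rate. The light principle itself remains a hypothesis throughout.

## Appendix A: Substitution of cross-ratios

**Lemma 7.** *Let $\xi_0<\eta_0<\xi_1<\dots<\xi_5<\eta_5$. For $0\le k\le4$, let $\eta_k,\eta_{k+1}$ be harmonic conjugates with respect to $\xi_k,\xi_{k+1}$. If fractional linear maps satisfy $g\xi_k=\xi_{k+1}$ and $g'\eta_k=\eta_{k+1}$ for these $k$, then $g=g'$.*

**Proof:** We use a factorization of the Miura type familiar from discrete cross-ratio systems. For $1\le k\le4$ put

$$\psi_k(r)=\frac{r-\eta_k}{r-\xi_k},\qquad P_k=\frac{\psi_k(\xi_{k-1})}{\psi_k(\xi_{k+1})}>1 .$$

The map $\psi_k$ sends $\xi_k$ to $\infty$ and $\eta_k$ to 0. The harmonic conditions therefore read $\psi_k(\eta_{k\pm1})=2\psi_k(\xi_{k\pm1})$.

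Fix $1\le k\le3$, write $P=P_k$ and $P'=P_{k+1}$, and use the coordinate $r=\psi_k/\psi_k(\xi_{k+1})$. In this coordinate $\psi_{k+1}$ is proportional to $(r-2)/(r-1)$. That function equals 1 at $\xi_k$, and hence $1/P'$ at $\xi_{k+2}$ and $2/P'$ at $\eta_{k+2}$. We obtain

$$(\xi_{k-1},\xi_k,\xi_{k+1},\xi_{k+2})=\left(P,\ \infty,\ 1,\ \frac{2P'-1}{P'-1}\right),$$

$$(\eta_{k-1},\eta_k,\eta_{k+1},\eta_{k+2})=\left(2P,\ 0,\ 2,\ \frac{2P'-2}{P'-2}\right).$$

The cross-ratio $(r_3-r_1)(r_4-r_2)/\big((r_2-r_1)(r_4-r_3)\big)$ takes on these quadruples the values

$$\kappa=\frac{(P_k-1)(P_{k+1}-1)}{P_{k+1}},\qquad\kappa'=\frac{(P_k-1)(P_{k+1}-1)}{P_k}.$$

Neither depends on $k$, because $g$ and $g'$ shift the sequences. So $P_{k+1}=\chi P_k$ with $\chi=\kappa'/\kappa>0$. The three numbers $P_1,\chi P_1,\chi^2P_1$ all solve the quadratic equation $(P-1)(\chi P-1)=\kappa'P$. Two of them coincide, so $\chi=1$ and $P_1=\dots=P_4$.

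The number $P_k$ is a cross-ratio of $\xi_{k-1},\xi_k,\xi_{k+1},\eta_k$. Since $g$ shifts the first three points and $P_{k+1}=P_k$, it also takes $\eta_k$ to $\eta_{k+1}$ for $k=1,2,3$. Thus $g$ and $g'$ agree at three points. □

## References

[1] B. Hartmann, *Operationalization of Relativistic Motion*, arXiv:1205.2680.

[2] H. Reichenbach, *Axiomatik der relativistischen Raum-Zeit-Lehre*, Vieweg (1924); C. Carathéodory, *Zur Axiomatik der speziellen Relativitätstheorie*, Sitzungsber. Preuss. Akad. Wiss., Phys.-Math. Kl. (1924) 12.

[3] Z. Kuang, C. Liang, *All space-times admitting strongly synchronizable reference frames are static*, J. Math. Phys. 34 (1993) 1016.

[4] V. Perlick, *On the radar method in general-relativistic spacetimes*, arXiv:0708.0170.

[5] A. D. Alexandrov, *A contribution to chronogeometry*, Canad. J. Math. 19 (1967) 1119; E. C. Zeeman, *Causality implies the Lorentz group*, J. Math. Phys. 5 (1964) 490.

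[6] J. A. Lester, *A physical characterization of conformal transformations of Minkowski spacetime*, Ann. Discrete Math. 18 (1983) 567.

[7] M. Mori, P. Šemrl, *Optimal version of the fundamental theorem of chronogeometry*, arXiv:2406.18874.

[8] J. L. Synge, *Relativity: The General Theory*, North-Holland (1960).

[9] J. M. Myers, F. H. Madjid, *Distinguishing between evidence and its explanations in the steering of atomic clocks*, arXiv:1407.8020.

[10] F. H. Madjid, J. M. Myers, *Clocking in the face of unpredictability beyond quantum uncertainty*, arXiv:1504.04345.

[11] P. A. M. Dirac, *Wave equations in conformal space*, Ann. of Math. 37 (1936) 429.

[12] N. J. Fine, H. S. Wilf, *Uniqueness theorems for periodic functions*, Proc. Amer. Math. Soc. 16 (1965) 109.

[13] A. I. Bobenko, Yu. B. Suris, *Discrete differential geometry. Consistency as integrability*, arXiv:math/0504358.

[14] H. Bondi, *Relativity and Common Sense*, Doubleday (1964).

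[15] C. E. Dolby, S. F. Gull, *On radar time and the twin "paradox"*, Am. J. Phys. 69 (2001) 1257.
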